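\documentclass[preprint,amsfonts,amssymb,amsmath,tightenlines,nofootinbib]{revtex4}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\tH}{\tilde{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quasi-solvable Quantum Many-body Systems without a Polynomial Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify two classes of quasi-solvable $M$-body Schr\"odinger operators with unrestricted analytic potentials. In the first, the solvable sector is a gauge factor times the $M$th symmetric power of an arbitrary finite-dimensional one-body space, in any space dimension. Either the particles do not interact on this sector, or the Hamiltonian acts on it as an Inozemtsev model. In the second, the elementary symmetric polynomials of the $\Lsl(M+1)$ construction are replaced by Slater determinants of arbitrary functions. Exactly one further family appears, the $A_M$ Calogero--Moser models, including the elliptic one. For $M\ge4$ this family contains $M$-body interactions.
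\end{abstract}

\maketitle

\section{Introduction}

Models whose spectra are partly accessible to linear algebra form a useful bridge between exactly solvable systems and generic ones. A Hamiltonian is called \textit{quasi-solvable} if it preserves an explicit finite-dimensional space of functions, its solvable sector. Normalizability is not required. For one particle the basic examples come from $\Lsl(2)$ acting on polynomials~\cite{Tu,GKO}, although other sectors exist~\cite{PT}. For $M$ particles, R\"uhl and Turbiner~\cite{RT} found that the Calogero--Sutherland models~\cite{Ca,Su} become quadratic elements of $\Lsl(M+1)$ when they are written in elementary symmetric polynomials. Quasi-solvable deformations, among them the Inozemtsev models~\cite{In}, were studied in Refs.~\cite{GGR,SaTa,Tak}.

The classification problem was taken up by Tanaka~\cite{Ta02}. He took as the sector the polynomials of bounded degree in the elementary symmetric polynomials of $h(q_1),\dots,h(q_M)$, and listed the permutation symmetric Hamiltonians with at most two-body interactions that preserve it. In Ref.~\cite{Ta04} he reduced the list to five classes of Inozemtsev type and examined higher-body terms by means of the $GL(2)$ symmetry. Other prescribed monomial sectors were treated in Refs.~\cite{TaC,TaA}.

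These classifications fix two things in advance. The sector is built from powers of a single function $h$, and each variable $h(q_i)$ refers to a single particle. To our knowledge it has not been decided whether the first choice is forced. The second is a real restriction: Sokolov and Turbiner~\cite{ST} found an $\Lsl(3)$ form of the elliptic $A_2$ model in variables of another kind, and Sokolov~\cite{So15} obtained classification results in two variables. The corresponding polynomial form of the elliptic $A_M$ model was conjectured, and verified for $M\le3$, by Matushko and Sokolov~\cite{MS,So17}.

In this paper we remove the first assumption and relax the second, for every $M\ge2$. Theorem~\ref{thm:1} allows an arbitrary one-body space on an arbitrary analytic Riemannian manifold. It shows that any interaction on the sector \textit{forces} the polynomial structure, the permutation symmetry and the two-body form assumed in Ref.~\cite{Ta02}. Theorem~\ref{thm:2} classifies the $\Lsl(M+1)$ models whose variables are Slater determinants of arbitrary functions. It yields the Inozemtsev and the $A_M$ families, and nothing else.

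\section{Construction of the Models}

\subsection{Solvable sectors}

Fix integers $M\ge2$ and $\cN\ge2$, and put $n=\cN-1$. We study
\begin{equation}
H=-\frac12\sum_{i=1}^M\Delta_i+V(q_1,\dots,q_M),
\label{H}
\end{equation}
where each $q_i$ lies in a connected real-analytic Riemannian manifold $X$. The potential is analytic on some open subset of $X^M$ and is otherwise arbitrary. Functions may be complex-valued, and the dot product is complex bilinear. We say that $H$ \textit{admits} a space of functions if, for some analytic $\cW$, that space is preserved by
\begin{equation}
\tH=e^{\cW}He^{-\cW}=-\frac12\sum_i\Delta_i+\sum_i\nabla_i\cW\cdot\nabla_i-C,
\qquad
C=\frac12\sum_i\bigl[(\nabla_i\cW)^2-\Delta_i\cW\bigr]-V.
\label{tH}
\end{equation}
The problem is local, so we shrink the domain to a product of connected open sets whenever it is convenient. We often use the following fact: a function that multiplies a nonzero finite-dimensional space of analytic functions into itself is constant, because the multiplication has an eigenvector.

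Let $\Pol_k(h)=\mathrm{span}\{1,h,\dots,h^k\}$, $h_i=h(q_i)$ and $\partial_i=\partial/\partial h_i$. The sector of Ref.~\cite{Ta02} consists of the polynomials of degree at most $n$ in the elementary symmetric polynomials of the $h_i$. Equivalently, it consists of the symmetric polynomials of degree at most $n$ in each $h_i$. It is preserved by
\begin{align}
I(P,Q,c)={}&-\sum_iP(h_i)\partial_i^2
-\sum_i\Bigl[Q(h_i)-\frac{n-1+(M-1)c}{2}P'(h_i)\Bigr]\partial_i
-2c\sum_{i\ne j}\frac{P(h_i)}{h_i-h_j}\partial_i\notag\\
&-\frac{n[n-1+2(M-1)c]}{12}\sum_iP''(h_i)+\frac n2\sum_iQ'(h_i)
+\frac{nc}{2}\sum_{i\ne j}\frac{P'(h_i)}{h_i-h_j}+\text{const}
\label{I}
\end{align}
for all constants $c$ and all polynomials with $\deg P\le4$ and $\deg Q\le2$~\cite{Ta02,Ta04}. On the line, with $h'^2=2P(h)$, this is the gauge transform of a Hamiltonian (\ref{H}) with at most two-body interactions, which we call an \textit{Inozemtsev model}. We generalize the sector in two directions.

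\textit{Symmetric powers.} Let $\cU$ be any $\cN$-dimensional space of analytic functions on $X$, and put
\begin{equation}
S^M\cU=\mathrm{span}\{u^{\otimes M}=u(q_1)\cdots u(q_M):u\in\cU\}.
\end{equation}
The sector of Ref.~\cite{Ta02} is $S^M\Pol_n(h)$. We assume only that some ratio $f$ of two elements of $\cU$ has $\nabla f\cdot\nabla f\not\equiv0$. This is automatic if $\dim X=1$ or if $\cU$ is spanned by real functions.

\textit{Determinantal variables.} Let the particles move on the line. Take any $(M+1)$-dimensional space $\cF$ of analytic functions on an interval, with basis $\phi=(\phi_0,\dots,\phi_M)$. For real $a\ne-1/M$ put
\begin{equation}
z_i=q_i+a\sum_jq_j,\qquad
\nabla z_i\cdot\nabla z_j=\delta_{ij}+\kappa,\qquad
\kappa=2a+Ma^2>-\frac1M ,
\label{z}
\end{equation}
where $\nabla$ is the gradient in $(q_1,\dots,q_M)$. Define $u_z\in\cF$ and the Slater determinants $x_\alpha$ by
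\begin{equation}
u_z(t)=\det\bigl(\phi(t),\phi(z_1),\dots,\phi(z_M)\bigr)
=\sum_{\alpha=0}^Mx_\alpha(z)\phi_\alpha(t).
\label{uz}
\end{equation}
The sector $\cP_n[\cF]$ consists of the homogeneous polynomials of degree $n$ in the $x_\alpha$. It is an $\Lsl(M+1)$ module. Multiplying $u_z$ by a function of $z$, or $\cF$ by a function of $t$, only changes $\cW$. For $\cF=\Pol_M(h)$ we have $u_z\propto\prod_i(h(t)-h(z_i))$, so this choice with $a=0$ again gives the sector of Ref.~\cite{Ta02}.

In this setting we continue all functions to complex values of the variables. For generic $z$, the function $u_z$ has simple zeros at $z_1,\dots,z_M$. Hence $z\mapsto[u_z]$ is a local isomorphism onto the projective space $\bbP(\cF)$. Let $e_t\in\cF^*$ be evaluation at $t$. Differentiating $u_z(z_i)=0$ gives
\begin{equation}
e_{z_i}\Bigl(\frac{\partial u_z}{\partial z_j}\Bigr)=-\delta_{ij}\,u_z'(z_i).
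\label{duz}
\end{equation}
The next lemma is a convenient form of Turbiner's theorem on operators that preserve polynomials~\cite{Tu94}.

\begin{lemma}\label{lem:ker}
Let $n\ge2$, and let $T$ be an analytic differential operator of order at most $k\in\{1,2\}$ that preserves $\cP_n[\cF]$. There is a polynomial $K(u,\xi)$, homogeneous of degree $k$ in each of $u\in\cF$ and $\xi\in\cF^*$, such that $T(\xi^n)(u)=\xi(u)^{n-k}K(u,\xi)$.
\end{lemma}

\noindent\textit{Proof.} The left side is a polynomial of degree $n$ in each of $u$ and $\xi$. It vanishes to order at least $n-k$ on an open piece of the irreducible quadric $\xi(u)=0$. It is therefore divisible by $\xi(u)^{n-k}$. $\square$

\smallskip
On $\xi(u)=0$, the polynomial $K$ is a nonzero constant times the principal symbol of $T$. For $k=2$, the operator $T$ equals the normally ordered operator $K(u,\partial_u)/n(n-1)$, since the two agree on $\cP_n[\cF]$ and this space realizes all 2-jets. Thus $T$ is quadratic in the generators $x_\alpha\partial/\partial x_\beta$.

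\subsection{Calogero--Moser models}

Let the pair $(s,v)$ be one of
\[
(t,\ t^{-2}),\qquad(\mu^{-1}\sinh\mu t,\ \mu^2\sinh^{-2}\mu t),\qquad
(\text{the Weierstrass sigma function},\ \wp),
\]
with $\mu\in\bbC\setminus\{0\}$. We call these rational, hyperbolic and elliptic, and write $\Gamma$ for the zero set of $s$. We use two configurations.
\begin{itemize}
\item \textit{Free:} $J=\{1,\dots,M\}$, $\kappa$ is arbitrary, and $s$ is not elliptic.
\item \textit{Constrained:} $J=\{0,\dots,M\}$, $\kappa=-1/(M+1)$, and $z_0=-z_1-\dots-z_M$.
\end{itemize}
In both, $\nabla z_i\cdot\nabla z_j=\delta_{ij}+\kappa$ for all $i,j\in J$. The functions
\begin{equation}
u_z(t)=\prod_{i\in J}s(t-z_i)
\label{prod}
\end{equation}
span an $(M+1)$-dimensional space $\cF_s$. They agree with the determinants (\ref{uz}) of $\cF_s$ up to a function of $z$, and we use the normalization (\ref{prod}) for this space. With $i<j$ running over $J$ and $\Delta=\sum_i\Delta_i$, put
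\begin{equation}
\Psi=\prod_{i<j}s(z_i-z_j),\qquad
H_c=-\frac12\Delta+c(c-1)\sum_{i<j}v(z_i-z_j).
\end{equation}
The hyperplanes $z_i-z_j\in\Gamma$ will be called \textit{mirrors}.

\begin{lemma}\label{lem:CM}
The operator $\tH_c=\Psi^{-c}H_c\Psi^c$ preserves $\cP_n[\cF_s]$ for every $c$ in the rational and hyperbolic cases, and for $c=-n/(M+1)$ in the elliptic case.
\end{lemma}

\noindent\textit{Proof.} The first two cases are essentially those of Ref.~\cite{RT}. There $\Psi^c$ is an eigenfunction of $H_c$~\cite{Ca,Su}, so that, up to a constant,
\[
\tH_c=-\frac12\sum_{i\in J}\partial_{z_i}^2-\frac\kappa2\Bigl(\sum_{i\in J}\partial_{z_i}\Bigr)^2
-c\sum_{i<j}\frac{s'}{s}(z_i-z_j)\,(\partial_{z_i}-\partial_{z_j}).
\]
Treat all $z_i$, $i\in J$, as independent. The sector then consists of the symmetric polynomials of degree at most $n$ in each $z_i$, or of the symmetric Laurent polynomials in the $e^{\mu z_i}$ with exponents in $\{-n,-n+2,\dots,n\}$. Each of the three terms preserves it. In the constrained configuration the operator is tangent to $\sum_{i\in J}z_i=0$, and we restrict to that hyperplane.

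In the elliptic case, $s(t+\lambda)=\pm s(t)e^{\eta(\lambda)(t+\lambda/2)}$ for $\lambda\in\Gamma$, with $\eta$ additive. Translate $z_i\mapsto z_i+\lambda_i$, where $\lambda_i\in\Gamma$ and $\sum_i\lambda_i=0$, and put $\ell=\sum_i\eta(\lambda_i)z_i$. Up to constants, $u_z$ is multiplied by $e^{\ell}$ and $\Psi$ by $e^{(M+1)\ell}$. For nonzero $F\in\cP_n[\cF_s]$ and $c=-n/(M+1)$, these factors cancel in $\Psi^cF$. Therefore $R=\tH_cF/F$ is a periodic meromorphic function, symmetric in $z_0,\dots,z_M$. By Abel's theorem, the quotient of the hyperplane $\sum_iz_i=0$ by these translations and permutations is $\bbP(\cF_s)$. So $R$ is a rational function on $\bbP(\cF_s)$.

The function $RF$ is holomorphic away from the mirrors. A translation brings any mirror to the form $r=z_i-z_j=0$. Near a generic point of it, $\Psi^cF=r^cf$ with $f$ holomorphic and even in $r$. Also, $\Delta$ is $2\partial_r^2$ plus derivatives along the mirror. The terms in $r^{c-2}$ in $H_c(r^cf)$ cancel, and $r^{-1}\partial_rf$ is holomorphic. Hence $RF$ is entire. The polar divisor of $R$ is thus bounded by the divisor of $F$, which means that $RF\in\cP_n[\cF_s]$. $\square$

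\smallskip
The quotient used here is classical~\cite{Lo}, and its use for elliptic Calogero--Moser operators is familiar from the theory of Cherednik algebras~\cite{EFMV}. The determinantal variables of the elliptic space $\cF_s$ go back to Refs.~\cite{ST,MS}. Our main task is the converse, namely to show that no other models exist.

\section{Classification of the Models}

\subsection{Arbitrary one-body spaces}

Let $e_y\in\cU^*$ be evaluation at $y\in X$, and let $\cU_y=\ker e_y$. Let $Y\subset\bbP(\cU^*)$ be the Zariski closure of the points $[e_y]$. By analyticity $Y$ is irreducible, and it is unchanged if $X$ is replaced by an open subset. Ratios of elements of $\cU$ are rational functions on $Y$. Dividing $\cU$ by one of its elements only changes $\cW$ by one-body terms, so we may assume $1\in\cU$.

\begin{lemma}\label{lem:mult}
Let $[e_y]$ be a smooth point of $Y$. Let $u\mapsto\beta_u$ be a linear map from $\cU_y$ to the analytic functions on a connected open subset of $X$, such that $u\beta_u\in\cU$ for all $u\in\cU_y$. If some $\beta_u$ is not constant, then $\cU=u_0\Pol_n(h)$ for some $u_0$ and $h$. For any such presentation with $h(y)$ finite, every $\beta_u$ is a linear combination of $1$ and $1/(h-h(y))$.
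\end{lemma}

\noindent\textit{Proof.} Each $\beta_u=(u\beta_u)/u$ is a rational function on the normalization $\tilde Y$ of $Y$. Let $E$ be a prime divisor of $\tilde Y$, let $\nu$ be its valuation, and let $m$ be the minimum of $\nu$ on $\cU$. Then
\begin{equation}
\nu(\beta_u)\ge m-\nu(u).
\label{val}
\end{equation}
Unless $E$ is mapped to the point $[e_y]$, a generic $u\in\cU_y$ has $\nu(u)=m$. Such elements span $\cU_y$, so no $\beta_u$ has a pole along $E$.

The map $\tilde Y\to Y$ is finite. If $\dim Y\ge2$, no divisor is mapped to a point. Every $\beta_u$ is then regular on the normal projective variety $\tilde Y$, and hence constant. So $Y$ is a curve, and the only possible pole is the unique point $E$ over $[e_y]$.

At this point $\cU_y=\{u:\nu(u)>m\}$. By smoothness, a generic $u\in\cU_y$ has $\nu(u)=m+1$, so by (\ref{val}) all poles are at most simple. A nonconstant $b=\beta_{u_1}$ is thus an isomorphism $\tilde Y\to\bbP^1$, and $\beta_u=\lambda(u)b+\text{const}$ with a nonzero linear form $\lambda$. It follows that $b\,\cU_y\subset\cU$.

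The valuation $\nu$ takes $\cN$ distinct values on $\cU\setminus\{0\}$, so some $u_0\ne0$ has $\nu(u_0)\ge m+n$. Inductively, $u_0,bu_0,\dots,b^nu_0$ all lie in $\cU$, and they form a basis. In any presentation $h$ is a coordinate on $\tilde Y$, which gives the last assertion. $\square$

\smallskip
Now suppose that $\tH$ preserves $S^M\cU$. Choose $i\ne j$, and fix all variables except $q_j$ at generic values, with $q_i=y$. For $u\in\cU_y$ put $\beta_u=\nabla_i\cW\cdot\nabla u(y)$, regarded as a function of $q_j$. Since $u(y)=0$, Eq.~(\ref{tH}) gives
\begin{equation}
\tH u^{\otimes M}\big|_{q_i=y}=\Bigl(\beta_u-\frac12\Delta u(y)\Bigr)\prod_{k\ne i}u(q_k).
\label{key}
\end{equation}
As a function of $q_j$, the left side belongs to $\cU$. Hence $u\beta_u\in\cU$ for generic $u\in\cU_y$, and by continuity for all $u\in\cU_y$. There are two possibilities.

\smallskip
\textit{All $\beta_u$ are constant.} Apply this to $u-u(y)$, for all $i\ne j$. We find that $D_iu=-\frac12\Delta u+\nabla_i\cW\cdot\nabla u$ depends on $q_i$ alone, for every $u\in\cU$. We have
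\[
\tH u^{\otimes M}=u^{\otimes M}\Bigl[\sum_i\frac{D_iu}{u}(q_i)-C\Bigr].
\]
Viewing this as a function of $q_i$ shows that $D_i-C$ preserves $\cU$ for each fixed value of the other variables. The difference of $C$ at two such values multiplies $\cU$ into itself and is therefore constant. Thus $C=\sum_iC_i(q_i)$, and each $A_i=D_i-C_i$ preserves $\cU$.

The tensor $\sum_iu\otimes\dots\otimes A_iu\otimes\dots\otimes u$ is symmetric only if $A_iu$ modulo $u$ is independent of $i$. Every vector is then an eigenvector of $A_i-A_1$, so this operator is a scalar. After constants are redistributed, all $A_i$ equal a single endomorphism $A$ of $\cU$.

\smallskip
\textit{Some $\beta_u$ is not constant.} By Lemma~\ref{lem:mult} we may take $\cU=\Pol_n(h)$, after absorbing $u_0$ into $\cW$. Put $p=\frac12(\nabla h)^2$ and $p_i=p(q_i)$. Our assumption on $\cU$ gives $p\not\equiv0$. On functions of $h_1,\dots,h_M$,
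\[
\tH=-\sum_i(p_i\partial_i^2+B_i\partial_i)-C,\qquad
B_i=\tfrac12\Delta h(q_i)-Z_i\cW,\qquad Z_i=\nabla h(q_i)\cdot\nabla_i .
\]
Lemma~\ref{lem:mult}, applied with $u=h-h(y)$, shows that for each $j\ne i$
\begin{equation}
B_i=\alpha_{ij}+\frac{\gamma_{ij}}{h_i-h_j},
\label{Bi}
\end{equation}
where $\alpha_{ij}$ and $\gamma_{ij}$ are independent of $q_j$. Some $\gamma_{ij}$ is nonzero. The $Z_i$ commute, so $Z_jB_i=Z_iB_j$, which reads $p_j\gamma_{ij}=p_i\gamma_{ji}$. Hence
\[
c_{ij}=\frac{\gamma_{ij}}{2p_i}=\frac{\gamma_{ji}}{2p_j}
=\frac{(h_i-h_j)^2Z_jB_i}{4p_ip_j}
\]
is independent of both $q_i$ and $q_j$. Let $k$ be a third index. By the last expression and (\ref{Bi}), $c_{ij}$ as a function of $q_k$ is a combination of $1$ and $1/(h_i-h_k)$. This holds for every value of $h_i$, while $c_{ij}$ does not depend on $q_i$. So $c_{ij}=c_{ji}$ is a constant, and
\begin{equation}
B_i=b_i(q_i)+2p_i\sum_{j\ne i}\frac{c_{ij}}{h_i-h_j}.
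\label{Bi2}
\end{equation}

The function $\tH\prod_k(h_k-t)$ is a polynomial in $t$ and a symmetric polynomial in the $h_k$. At $t=h_i$ it equals $-B_i\prod_{k\ne i}(h_k-h_i)$. The latter is therefore a polynomial in the $h_k$, symmetric in those with $k\ne i$, and of the same form for every $i$. Compare this with (\ref{Bi2}). The residues at $h_j=h_i$ show that all $c_{ij}$ equal one constant $c\ne0$, and that $p=P(h)$ with $P$ a polynomial. It follows in turn that the $b_i$ are one and the same polynomial in $h$.

The same reasoning applies to the presentation $\cU=h^n\Pol_n(1/h)$. Thus $\frac12(\nabla h^{-1})^2=h^{-4}P(h)$ is a polynomial in $1/h$, and $\deg P\le4$.

The difference $\tH-I(P,0,c)$ now has the form $-\sum_iQ(h_i)\partial_i-C'$ with $Q$ a polynomial, and it preserves $S^M\Pol_n(h)$. The argument of the first possibility gives $C'=\sum_iC_1(h_i)$, where $D=Q\partial+C_1$ preserves $\Pol_n(h)$. Since $Dh^n-hDh^{n-1}=Qh^{n-1}$ has degree at most $n+1$, we get $\deg Q\le2$. Then $Q\partial-nQ'/2$ also preserves $\Pol_n(h)$, so $C_1+nQ'/2$ is constant. Thus $\tH=I(P,Q,c)$, and we have proved the following.

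\begin{theorem}\label{thm:1}
Let $M,\cN\ge2$. The operator $\tH$ preserves $S^M\cU$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] On $S^M\cU$, $\tH$ acts as $\sum_i1\otimes\dots\otimes A\otimes\dots\otimes1$ for an endomorphism $A$ of $\cU$.
\item[(ii)] $\cU=u_0\Pol_n(h)$, where $(\nabla h)^2=2P(h)$ for a nonzero polynomial $P$ of degree at most four. After $u_0$ is absorbed into $\cW$, the operator $\tH$ acts on functions of $h_1,\dots,h_M$ as $I(P,Q,c)$, with $\deg Q\le2$ and $c\ne0$.
\end{enumerate}
\end{theorem}

On the line the alternative concerns the potential itself. In the first possibility above, $\partial\cW/\partial q_i$ depends on $q_i$ alone and $C$ is additive, so $V$ is a sum of one-body potentials. In the second, the $B_i$ determine $\cW$ up to a constant, and $H$ is an Inozemtsev model. Hence, if $\cU$ is not of the form $u_0\Pol_n(h)$, no interacting Hamiltonian admits $S^M\cU$, whatever many-body forces are allowed. In higher dimensions, (i) is the only possibility as soon as two ratios of elements of $\cU$ are functionally independent.

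\subsection{Determinantal variables}

Let $n\ge2$, and suppose that $\tH$ preserves $\cP_n[\cF]$. We first determine $\cF$ and $\kappa$ from the symbol of $\tH$, and then determine $\cW$.

\smallskip
\textit{The symbol.} By Lemma~\ref{lem:ker} there is a polynomial $G(u;\xi,\eta)$, quadratic in $u$ and symmetric bilinear in $\xi$ and $\eta$, such that
\[
G(u_z;\xi,\eta)=\nabla\xi(u_z)\cdot\nabla\eta(u_z)
\quad\text{whenever }\xi(u_z)=\eta(u_z)=0 .
\]
Take $\xi,\eta\in\{e_{z_1},e_{z_2}\}$ and use (\ref{z}) and (\ref{duz}). By analytic continuation, for generic $r$ and $t$,
\begin{align}
G(u;e_r,e_r)&=(1+\kappa)\,u'(r)^2&&\text{if }u(r)=0,
\label{G1}\\
G(u;e_r,e_t)&=\kappa\,u'(r)u'(t)&&\text{if }u(r)=u(t)=0.
\label{G2}
\end{align}

\smallskip
\textit{The curve is algebraic.} Let $Y\subset\bbP(\cF^*)$ be the Zariski closure of the points $[e_t]$. It is irreducible and lies in no hyperplane. The pairs $([e_r],[e_t])$ are Zariski dense in $Y\times Y$. Therefore (\ref{G1}) and (\ref{G2}) imply
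\[
(1+\kappa)^2G(u;\xi,\eta)^2=\kappa^2G(u;\xi,\xi)\,G(u;\eta,\eta)
\]
for all distinct $[\xi],[\eta]\in Y$ and all $u$ with $\xi(u)=\eta(u)=0$.

Suppose that $\dim Y\ge2$, and take $u$ with $u(r)=0$ and $u'(r)\ne0$. The section of $Y$ by the hyperplane $u$ has positive dimension at $[e_r]$. We may thus put $\xi=e_r$ and let $\eta$ tend to $e_r$ inside this section. Since $G(u;e_r,e_r)\ne0$, we obtain $(1+\kappa)^2=\kappa^2$. This contradicts $\kappa>-1/M\ge-1/2$. Hence $Y$ is a curve.

\smallskip
\textit{The degree.} Normalize $1\in\cF$, so that $\cF$ consists of meromorphic functions on the normalization $\tilde Y$. In (\ref{G1}) and (\ref{G2}) take $u=u_z$ with $z_1=r$, $z_2=t$ and $z_2,\dots,z_M$ fixed. This $u$ depends linearly on $e_r$. Solving for $dr$ shows that the differential $\omega$ of the coordinate has a square that is meromorphic on $\tilde Y$. If $\kappa\ne0$, then (\ref{G2}) shows that $\omega$ itself is meromorphic. With $u'=du/\omega$, both identities are algebraic and extend over $\tilde Y$. For $\kappa=0$ the local sign of $\omega$ does not affect them.

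A generic $u$ has $d=\deg Y$ simple zeros $t_1,\dots,t_d$ on $\tilde Y$. The vectors $\xi_i=e_{t_i}/u'(t_i)$ lie in the $M$-dimensional annihilator of $u$, and their Gram matrix is
\begin{equation}
G(u;\xi_i,\xi_j)=\delta_{ij}+\kappa\qquad(1\le i,j\le d).
\label{gram}
\end{equation}
This matrix has rank $d$ unless $1+d\kappa=0$, in which case it has rank $d-1$. The rank cannot exceed $M$, while $d\ge M$ because $Y$ lies in no hyperplane. Consequently,
\begin{equation}
d=M,\qquad\text{or}\qquad d=M+1\ \text{ and }\ \kappa=-\frac1{M+1}.
\end{equation}

\smallskip
\textit{Degree $M$.} Here $Y$ is a rational normal curve, so $\cF=\Pol_M(h)$ up to a common factor.

If $\kappa=0$, the $z_i$ are Cartesian coordinates and Theorem~\ref{thm:1} applies on the line. In alternative (i), the one-body operator preserves $\Pol_n(h)$ with $n\ge2$, so it is the operator (\ref{I}) for one particle~\cite{Tu94,GKO}. In either alternative, $H$ is an Inozemtsev model in the coordinates $z_i$.

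If $\kappa\ne0$, then $h'=dh/\omega$ is a rational function of $h$. Equation (\ref{G1}) with $u=h-h(r)$ shows that its square is a polynomial in $h$, so $h'$ is a polynomial. The same holds for $1/h$, so the degree is at most two. A linear fractional transformation gives $h=t$ or $h=e^{2\mu t}$. Thus $\cF$ is $\cF_s$ in the free configuration.

\smallskip
\textit{Degree $M+1$.} Now (\ref{gram}) has rank $M$. So the $\xi_i$ span the annihilator of $u$, and the form $G$ is nondegenerate there. The vector $\sum_i\xi_i$ is orthogonal to all $\xi_j$ and must vanish. In other words, for every $w\in\cF$ the residues of $(w/u)\omega$ at the zeros of $u$ add up to zero. We exploit this by the classical argument for the converse of Abel's theorem~\cite{Gr}.

Let $\rho(f)$ be the sum of the residues of $f\omega$ at the poles of $\omega$. The residue theorem gives $\rho(w/u)=0$ for generic $u$. Normalize one such $u$ to be $1$, then replace it by $1-\epsilon w$ and expand in $\epsilon$. This gives $\rho(w^k)=0$ for all $k$. By polarization, $\rho$ vanishes on all polynomials in the elements of $\cF$.

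Since $\cF$ has dimension $M+1\ge3$ and degree $M+1$, the theorems of Clifford and Riemann--Roch~\cite{Ha} show that $\tilde Y$ has genus at most one. In genus one, $\cF$ is a complete linear system and $Y$ is smooth. In genus zero, $Y$ is the projection of a rational normal curve of degree $M+1$ from an outside point. Any four points of that curve, counted with multiplicity, are independent. So $Y$ is smooth, or has a single ordinary node, or has a single ordinary cusp.

Polynomials in the elements of $\cF$ realize arbitrary finite jets at the poles of $\omega$, with two exceptions. The values on the two branches of a node agree, and the linear term at a cusp vanishes. Since $\rho$ annihilates these polynomials, $\omega$ is regular at the smooth points of $Y$. It has at most simple poles over a node and at most a double pole over a cusp. A nonzero differential on $\bbP^1$ has at least two poles, counted with multiplicity, so the smooth rational curve is excluded. Three possibilities remain. In the last two, $w_k$ denotes the coefficient of $h^k$ in $w$, and $\lambda$ is a constant.
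\begin{itemize}
\item $Y$ is elliptic, $t$ is its flat coordinate, and $\cF$ is a complete linear system of degree $M+1$.
\item $Y$ is nodal, $h=e^{2\mu t}$, and $\cF=\{w\in\Pol_{M+1}(h):w_0=\lambda w_{M+1}\}$ with $\lambda\ne0$.
\item $Y$ is cuspidal, $h=t$, and $\cF=\{w\in\Pol_{M+1}(h):w_M=\lambda w_{M+1}\}$.
\end{itemize}
In each case the $M+1$ zeros of a generic element of $\cF$ have a fixed sum modulo periods. A shift of $t$ makes this sum zero. Then $\cF$ is $\cF_s$ in the constrained configuration, up to a common factor.

\smallskip
\textit{The gauge factor.} It remains to find $\cW$ when $\cF=\cF_s$ and $\kappa\ne0$. Take $c$ as in Lemma~\ref{lem:CM}, and put $w=\cW+c\ln\Psi$. The operator $\tH-\tH_c$ is of first order, has the vector part $\nabla w$, and preserves $\cP_n[\cF_s]$. Lemma~\ref{lem:ker} with $k=1$ gives $K=n\,\xi(Lu)$ for an endomorphism $L$ of $\cF_s$. By (\ref{duz}), which also holds for $i=0$ in the form $e_{z_0}(du_z)=-u_z'(z_0)\,dz_0$, we obtain
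\begin{equation}
\nabla w\cdot\nabla z_i=-\frac{(Lu_z)(z_i)}{u_z'(z_i)}\qquad(i\in J).
\label{drift}
\end{equation}
So $dw$ extends to a closed meromorphic form on the whole $z$-space, with at most simple poles along the mirrors. It is invariant under the permutations of $J$ and the translations by $\Gamma$. Closedness makes the residue along each mirror constant. These symmetries act transitively on the mirrors, so all the residues are equal.

In the rational and hyperbolic cases $c$ is at our disposal, and we choose it so that the residue vanishes. In the elliptic case, restrict $dw$ to a generic line on which $z_1+z_2$ and all other $z_i$ are fixed. The result is an elliptic differential whose residues are all equal. They sum to zero over a period cell, so again they vanish. Thus (\ref{drift}) has no poles.

It follows that $(Lu)(t)=0$ whenever $u(t)=u'(t)=0$. Hence $Lu=-fu'+gu$ for some meromorphic functions $f$ and $g$ of $t$, and (\ref{drift}) becomes
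\[
\nabla w\cdot\nabla z_i=f(z_i)\qquad(i\in J),
\]
where $f$ is $\Gamma$-periodic. In the free configuration this means that
\[
dw=\sum_if(z_i)\,dz_i-\frac{\kappa}{1+M\kappa}\sum_jf(z_j)\sum_idz_i .
\]
Since $\kappa\ne0$, closedness gives $f'(z_i)=f'(z_j)$, so $f$ is affine. In the constrained configuration, $\sum_{i\in J}f(z_i)=0$ whenever $\sum_{i\in J}z_i=0$. Differentiating gives $f'(z_1)=f'(z_0)$, so $f$ is affine and $f(0)=0$. If $\Gamma\ne\{0\}$, periodicity makes $f$ constant. In the original coordinates,
\[
\nabla w\cdot\nabla=\sum_i(\Omega q_i+b)\frac{\partial}{\partial q_i},
\]
where $\Omega=0$ unless $s$ is rational, and $b=0$ in the constrained configuration.

Conversely, each of these vector fields preserves $\cP_n[\cF_s]$. So $\tH-\tH_c-\nabla w\cdot\nabla$ is a multiplication operator that preserves the sector, and it is a constant. Finally $\nabla w\cdot\nabla\ln\Psi$ is constant, and (\ref{tH}) yields
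\begin{equation}
H=H_c+\frac12\sum_i(\Omega q_i+b)^2+\text{const}.
\label{final}
\end{equation}

\subsection{The list of models}

In the constrained configuration, $z_i-z_0=q_i+\gamma\sum_jq_j$ with $\gamma=1+(M+1)a$. The condition $\kappa=-1/(M+1)$ becomes $\gamma=(-1\pm\sqrt{M+1})/M$. We write
\begin{equation}
V_A[v]=\sum_{1\le i<j\le M}v(q_i-q_j)+\sum_{i=1}^Mv\Bigl(q_i+\gamma\sum_{j=1}^Mq_j\Bigr).
\end{equation}
This is the Calogero--Moser potential of the root system $A_M$. Lemma~\ref{lem:CM} and the preceding subsection prove the following.

\begin{theorem}\label{thm:2}
Let $M\ge2$ and $\cN\ge3$. The Hamiltonian (\ref{H}) on the line admits $\cP_n[\cF]$ if and only if one of the four cases below holds, up to a common factor in $\cF$, a common complex shift of the coordinates, and an additive constant in $V$.
\end{theorem}

\noindent\textit{Case} 1). $\kappa=0$ and $\cF=\Pol_M(h)$:

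$H$ is an Inozemtsev model (\ref{I}) in the Cartesian coordinates $z_i$. This is the family of Ref.~\cite{Ta02}.

\medskip
\noindent\textit{Case} 2). $\kappa\ne0$ and $\cF=\cF_s$ in the free configuration:
\[
V=c(c-1)\sum_{i<j}v(q_i-q_j)+\frac12\sum_i(\Omega q_i+b)^2 .
\]
The constants are arbitrary, except that $\Omega=0$ in the hyperbolic case. These are the Calogero and Sutherland potentials.

\medskip
\noindent\textit{Case} 3). $\kappa=-1/(M+1)$ and $\cF=\cF_s$ in the constrained configuration, with $s$ rational or hyperbolic:
\[
V=c(c-1)V_A[v]+\frac{\Omega^2}{2}\sum_iq_i^2 .
\]
Again the constants are arbitrary, except that $\Omega=0$ in the hyperbolic case.

\medskip
\noindent\textit{Case} 4). $\kappa=-1/(M+1)$ and $\cF=\cF_s$ in the constrained configuration, with $s$ elliptic:
\[
V=\frac{n(n+M+1)}{(M+1)^2}\,V_A[\wp].
\]
The coupling is fixed by $\cN$, and no further term can be added.

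\medskip
The potentials of Cases 3 and 4 are permutation symmetric. For $M\ge4$ we have $\gamma\ne0,-1$, so they contain $M$-body interactions whenever $c(c-1)\ne0$. No orthogonal change of coordinates then turns them into Inozemtsev models. Indeed, the singular hyperplanes of an Inozemtsev model have their normals in the root system $B_M$, and $A_M$ is a subsystem of $B_M$ only for $M=3$ among $M\ge2$.

Case 4 also gives the hidden algebra of the elliptic $A_M$ model for every coupling. Let $c$ be complex, put $n=-(M+1)c$, and write $x_0^{-n}\tH_cx_0^n$ in the variables $x_k/x_0$. Its coefficients are polynomials in $n$. By Lemmas~\ref{lem:ker} and~\ref{lem:CM}, it is a quadratic element of $\Lsl(M+1)$ for all integers $n\ge2$. The quadratic elements have a basis that is polynomial in $n$ and independent for each $n$, obtained by lifting bases of their symbols of orders two, one and zero. Membership in their span is therefore a polynomial condition on $n$, and it holds identically. This gives, for all $M$, a polynomial form and a hidden algebra of the kind conjectured in Refs.~\cite{MS,So17}.

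Both theorems are statements about local quasi-solvability. In Case 4, for example, $c<0$, so the gauge factor is singular on the mirrors and the algebraic solutions need not be normalizable. Theorem~\ref{thm:2} covers the $\Lsl(M+1)$ forms in determinantal variables. The classification in completely arbitrary variables, for which Ref.~\cite{So15} has partial results at $M=2$, is not settled here.

\end{document}
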